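\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\card}{\operatorname{Card}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{^{\mathsf T}}

\title{On the synchronization of arbitrary finite codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every synchronizing finite code whose words have length at most $n$ has a synchronizing pair of length $O(n^3)$.
The code need not be complete or prefix, and the bound depends neither on the alphabet nor on the number of words.
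For codes with finite deciphering delay, and in particular for all prefix codes, we obtain the exact order $\Theta(n^2)$.
We also give the bound $O(n\log^5\sigma)$ for all synchronizing codes of total length $\sigma$, and we show that every finite set of primitive words is synchronizing, with a pair of linear length.
For general finite sets no bound in terms of $n$ exists, either for synchronizing pairs or for incompletable words.
The latter fact answers a question of Carpi and D'Alessandro.
\end{abstract}

\section{Introduction}
A decoder which has lost its place in a message written with a variable length code can recover only if some part of the message forces a boundary between two code-words.
The length of such a part is one of the basic quantities shared by the theory of codes and the theory of finite automata \cite{BPR}.

Let $X$ be a finite set of words on an alphabet $A$.
A pair $(u,v)$ of words of $X^*$ is {\em synchronizing} if $ruvs\in X^*$ always implies $ru,vs\in X^*$.
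A word is {\em incompletable} if it occurs in no word of $X^*$, and $X$ is {\em complete} if there is no such word.
The search for short synchronizing pairs is the counterpart, for codes, of the problem of \v Cern\'y \cite{Cerny}, while the search for short incompletable words goes back to Restivo \cite{Restivo}.

Carpi and D'Alessandro \cite{CD} studied both problems in terms of the {\em size} $\ell(X)$, the maximal length of a word of $X$.
Given a class $\cL$ of finite sets, let $C_\cL(n,d)$ be the largest length $|uv|$ of a shortest synchronizing pair of a synchronizing set of $\cL$ of size at most $n$ on $d$ letters.
Let $R_\cL(n,d)$ be the analogous quantity for the incompletable words of incomplete sets, and let $C_\cL(n)$ and $R_\cL(n)$ be the suprema over $d$.
We denote by $\cF$, $\cC$, $\cD$ and $\cP$ the classes of finite sets, finite codes, finite codes with finite deciphering delay and finite prefix codes, respectively.
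The main result of \cite{CD} bounds the synchronizing pairs of complete codes in terms of $R_\cF$, which Restivo had conjectured to be quadratic.

Since then, Mika and Szyku\l a \cite{MS} have disproved that conjecture: $R_\cF(n,2)$ grows exponentially.
On the other hand, Chandelkar and Chadha \cite{CC}, improving on Kiefer and Mascle \cite{KM}, have proved that $R_\cC(n)\leq 4n^2-3n$.
Concerning synchronization, Chadha \cite{Chadha} has obtained the bound $(n-1)(4n-5)$ for complete prefix codes.
The bounds available without completeness involve the number $N$ of states of an automaton accepting $X^*$.
They are $N^5$ in general, by Ryzhikov \cite{Ryz}, and $O(N\log^3N)$ for the literal automata of prefix codes, by Berlinkov, Ferens, Ryzhikov and Szyku\l a \cite{BFRS}.
However, $N$ may be exponential in $n$ on two letters, and it is unbounded when the alphabet varies.
As far as we know, even the finiteness of $C_\cP(n)$ had not been established.

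Our main result is a polynomial bound which holds for all finite codes:
\[
  C_\cC(n)\leq 6n^3+18n.
\]
For finite deciphering delay we obtain the exact order of growth:
\[
  2(n-1)^2-1\leq C_\cP(n)\leq C_\cD(n)\leq 6n^2+24n,
\]
where the lower bound comes from \cite{Chadha}.
We do not know whether $C_\cC(n)$ is quadratic as well.

For a complete prefix code, the powers of a letter lead all the states into a single cycle, and one can enlarge a set of states by averaging over the rotations of this cycle \cite{BBP,Chadha,Steinberg}.
Both facts fail for incomplete codes: the code may contain no power of a letter, and extending a word may destroy some or all of its parsings.
We recover a single cycle from the lexicographically least infinite word which can be read in the automaton.
Then we increase the {\em proportion}, rather than the number, of the parsings which have a boundary at a given position.

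In the second part of the paper we examine the role of the total length $\sigma$ and of the powers contained in the set.
Every synchronizing finite code has a synchronizing pair of length $O(n\log^5\sigma)$.
Every finite set of primitive words has a synchronizing pair of length less than $5n$, and every finite code of degree $\delta$ contains a $\delta$-th power.
Finally, the main result does not extend to all finite sets, since
\[
  C_\cF(6)=\infty,\qquad R_\cF(n)<\infty\iff n\leq 2.
\]
The second statement answers the first of the questions raised in \cite{CD}.

Section \ref{prel} collects the tools we need.
The main result is proved in Section \ref{main}.
Section \ref{further} deals with powers and with the total length, and Section \ref{noncodes} with sets which are not codes.
Some open questions are listed in Section \ref{concl}.

\section{Preliminaries}
\label{prel}
Our general reference for codes and automata is \cite{BPR}.
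Throughout, $X\subseteq A^+$ is a finite non-empty set and $n=\ell(X)$.

\subsection{Codes and the flower automaton}
The set $X$ is a {\em code} if each word of $X^*$ has only one factorization into words of $X$.
A code has {\em finite deciphering delay} if there is $k\geq0$ such that, whenever $x,x'\in X$ and a word of $xX^k$ is a prefix of a word of $x'X^*$, one has $x=x'$.
Prefix codes correspond to $k=0$.
We denote by $X^\omega$ the set of infinite products of words of $X$.
If the delay is finite, each word of $X^\omega$ has only one factorization.

The {\em flower automaton} of $X$ has a state $1$ and, for each $x\in X$, a cycle from $1$ to $1$ labelled $x$, called a {\em petal}.
Distinct petals share only the state $1$.
Unless otherwise stated, a {\em path} is a path of this automaton, starting at any state, and its state {\em at time $i$} is the state reached after $i$ letters.
Every path of length $n-1$ visits $1$, and every state is joined to $1$, in both directions, by paths of length less than $n$.

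Let $M(w)$ be the matrix whose entry $(p,q)$ is the number of paths from $p$ to $q$ labelled $w$.
Then $M(uv)=M(u)M(v)$.
If $X$ is a code, all the entries of these matrices are $0$ or $1$.
Products and ranks of matrices are always taken in the ordinary sense.

\begin{lemma}
\label{lm-pair}
Let $u,v\in X^*$.
\begin{enumerate}
\item If every path labelled $uv$ is in state $1$ at time $|u|$, then $(u,v)$ is a synchronizing pair.
If $X$ is a code, the converse holds; in that case $M(uv)$ has rank $1$.
\item If $X$ is a code and $M(w)$ has rank $1$, then $X$ has a synchronizing pair of length at most $2|w|+4n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first implication is clear.
For the converse, extend a path labelled $uv$ to a path from $1$ to $1$ labelled $ruvs$.
Since $ru,vs\in X^*$ and the extended path is determined by its label, it is in state $1$ at time $|ru|$.
Thus $M(uv)$ is the product of a column of $M(u)$ and a row of $M(v)$.

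To prove 2, extend $w$ to a word $y\in X^*$ with $|y|\leq|w|+2n$.
The matrix $T=M(y)$ has rank $1$ and $T_{11}=1$, so that $T_{pq}=T_{p1}T_{1q}$ for all $p,q$.
If a path labelled $yy$ is in state $k$ at time $|y|$, then $T_{1k}=T_{k1}=1$.
As $(T^2)_{11}\leq1$, we get $k=1$.
Hence $(y,y)$ is a synchronizing pair.
\end{proof}

\subsection{Semigroups of zero-one matrices}
A semigroup of zero-one matrices is {\em transitive} if, for all indices $p,q$, it has an element whose entry $(p,q)$ is $1$.
The next lemma is classical (see \cite[Chapter 9]{BPR}); we prove it in the form we need.

\begin{lemma}
\label{lm-rank}
Let $\cS$ be a transitive semigroup of zero-one matrices, with least non-zero rank $\delta$.
There are $E\in\cS$ and $\delta$ indices such that the matrices $C$ and $R$ formed by the corresponding columns and rows of $E$ satisfy $E=CR$ and $RC=I$.
Moreover, whenever $EYE\in\cS$, its submatrix $RYC$ is zero or a permutation matrix.
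\end{lemma}

\begin{proof}
By transitivity, some element of rank $\delta$ has a non-zero diagonal entry.
Let $E$ be its idempotent power, which has rank $\delta$ too.
If $E_{pq}=1$, there is a unique $k$ with $E_{pk}=E_{kq}=1$, and $E=E^3$ forces $E_{kk}=1$.
If $k\neq k'$ and $E_{kk}=E_{k'k'}=1$, then $E_{kk'}=0$, since $(E^2)_{kk'}\leq 1$.
Taking the indices $k$ with $E_{kk}=1$, we get $E=CR$ and $RC=I$, so that there are $\delta$ such indices.

If $EYE\in\cS$, then $RYC$ has the same rank as $EYE=C(RYC)R$, and thus it is zero or invertible.
The invertible matrices so obtained form a finite semigroup, hence a group.
A zero-one matrix with a zero-one inverse is a permutation matrix.
\end{proof}

The {\em degree} of a finite code is the least non-zero rank of the matrices $M(w)$.
By Lemma \ref{lm-pair}, the synchronizing codes are those of degree $1$.
The following result will be used only in Proposition \ref{log}.

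\begin{theorem}[Ryzhikov \cite{Ryz}]
\label{th-ryz}
If a transitive monoid of $r\times r$ zero-one matrices contains a matrix of rank $1$, then, for any set of generators, some product of at most $r^5$ generators has rank $1$.
\end{theorem}

\subsection{Short witnesses for linear conditions}
The next lemma and its proof are essentially due to Chadha \cite[Theorem 3.1]{Chadha}, who treats the decoders of complete prefix codes.
The argument applies equally to the flower automaton.

\begin{lemma}
\label{lm-detect}
Let $\alpha$ be a row vector and $\beta$ a column vector with rational entries.
If $\alpha M(u)\beta\neq0$ for some word $u$, then this holds for some word $u$ with $|u|\leq 2n-2$.
\end{lemma}

\begin{proof}
Consider the non-commutative series $F=\sum_u(\alpha M(u)\beta)\,u$, and identify $X$ with the sum of its words.
Cutting each path at its first and last visit to $1$, one gets
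\[
  F=P_0+P_1(1-X)^{-1}P_2,
\]
where $P_1,P_2$ are polynomials of degree at most $n-1$, and $P_0$, which accounts for the paths avoiding $1$, has degree at most $n-2$.

Let $\mathbb K$ be the field of rational functions over $\mathbb Q$ in commuting variables $x_{a,i}$, $a\in A$, $i\in\Z$, and let $\theta$ be its automorphism $x_{a,i}\mapsto x_{a,i+1}$.
Consider the ring of series $\sum_{i\geq0}k_it^i$, $k_i\in\mathbb K$, with the rule $tk=\theta(k)t$.
In this ring, the order of a product is the sum of the orders.
The substitution $a\mapsto x_{a,0}t$ sends a word $a_0\cdots a_{j-1}$ to $x_{a_0,0}\cdots x_{a_{j-1},j-1}t^j$.
It is therefore an embedding which preserves orders and degrees, and we identify each series with its image.

We look for $U=\sum_{i=0}^nu_it^i$ and $V=\sum_{i=0}^{n-1}v_it^i$ with $UP_1=V(1-X)$.
This is a system of $2n$ homogeneous $\mathbb K$-linear equations in $2n+1$ unknowns, so it has a non-trivial solution, in which necessarily $U\neq0$.
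Then $UF=UP_0+VP_2$ is non-zero and has degree at most $2n-2$.
Hence the order of $F$ is at most $2n-2$.
\end{proof}

\section{The main result}
\label{main}
Fix a total order on $A$, and order infinite words lexicographically.
The compact set $X^\omega$ has a least element $\eta$.
Write $\eta=x\eta'$ with $x\in X$ and $\eta'\in X^\omega$.
From $\eta\leq\eta'$ and $x\eta'\leq x\eta$ we get $\eta'=\eta$, so that $\eta=x^\omega$.
We write
\[
  x=z^m,\qquad z\mbox{ primitive}.
\]
If $X$ is a code, $x$ is the only power of $z$ in $X$.
We then call $m$ the {\em exponent} of $X$ with respect to the given order.
Note that $m\leq n$.

\begin{proposition}
\label{cubic}
A synchronizing finite code of size $n$ and exponent $m$ has a synchronizing pair of length at most $6n(m^2-m+4)$.
In particular,
\[
  C_\cC(n)\leq 6n^3+18n.
\]
\end{proposition}

Let us point out a consequence for automata before giving the proof.
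Consider a strongly connected unambiguous automaton with $N$ states, one of which lies on every cycle.
The labels of the first returns to that state form a finite code of size at most $N$.
Hence, if the automaton has a word of rank $1$, it has one of length $O(N^3)$.
This is the order of the best published bounds for deterministic automata in general, whereas Theorem \ref{th-ryz} gives $N^5$.

\subsection{Reduction to one cycle}
The labels of the infinite paths form a finite union of sets $sX^\omega$ with $|s|<n$.
The least of these labels, say $\xi$, is therefore of the form $sz^\omega$ with $|s|<n$.
We define two words:
\begin{itemize}
\item $c$ is the longest word such that $|c|<n$ and $\xi=cz^\omega$;
\item $g$ is the prefix of $z^\omega$ of length $2n$.
\end{itemize}
In the following lemma, $X$ need not be a code.

\begin{lemma}
\label{lm-lex}
Let $j\geq0$.
Every path labelled $cz^jg$ contains a (possibly empty) sequence of consecutive petals labelled by powers of $z$, which starts at a time $i_0\leq|c|$ with $i_0\equiv|c|\pmod{|z|}$ and ends at a time $i_1\geq|cz^j|$.
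\end{lemma}

\begin{proof}
Suppose that the path visits $1$ at a time $i\leq|cz^j|+n$, and let $s$ be the prefix of $\xi$ of length $i$.
We claim that $\xi=sz^\omega$.

Extend the path to an infinite one.
Its label is $s\eta'$ with $\eta'\in X^\omega$.
Since $sz^\omega$ is also the label of an infinite path, the minimality of $\xi$ and that of $z^\omega$ give
\[
  \xi\leq sz^\omega\leq s\eta'.
\]
The two outer words begin with $cz^jg$, and hence so does $sz^\omega$.
Now $\xi$ and $sz^\omega$ both have period $|z|\leq n$ after their first $|cz^j|+n$ letters, and they agree on their first $|cz^j|+2n$ letters.
This proves the claim.

The first visit to $1$ occurs at a time $i_0<n$, and $i_0\leq|c|$ by the claim and the choice of $c$.
The first visit at a time $i_1\geq|cz^j|$ satisfies $i_1<|cz^j|+n$.
Thus the claim applies to all the visits between $i_0$ and $i_1$.
Since $z$ is primitive, two positions of $\xi$ which are followed by $z^\omega$ are separated by a power of $z$.
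The statement follows.
\end{proof}

\begin{example}
Let $X=\{abab,abb,ba\}$ and $a<b$.
This code contains no power of a letter.
One has $z=ab$ and $m=2$.
The word $z^\omega$ can be read along two different cycles, the petals $abab$ and $ba$.
Here $\xi=a(ab)^\omega$ and $c=aab$, and after $c$ only the first cycle is possible.
\end{example}

In the rest of this section, $X$ is a code.
For $i\in\Z_m$, let $q_i$ be the state reached from $1$ by reading $z^i$ along the petal $x$, so that $q_0=1$.
Lemma \ref{lm-lex} now reads as follows:
\begin{quote}
$(*)$ for every path labelled $cz^jg$ there is $k\in\Z_m$ such that the states at times $|c|,|cz|,\ldots,|cz^j|$ are $q_k,q_{k+1},\ldots,q_{k+j}$.
\end{quote}

\begin{definition}
A {\em block} is a word $gucz^j$ with $u\in A^*$ and $j\geq0$.
It is {\em short} if it can be so written with $|u|\leq2n-2$ and $j<m$.
\end{definition}

A product of blocks is a block, and a short block has length less than $6n$.
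For a block $w$, let $N(w)$ be the zero-one matrix indexed by $\Z_m$ with
\[
  N(w)_{ik}=M(w)_{q_iq_k}.
\]
Let $\cN$ be the set of all these matrices, and let $\cN_k$ be the set of those for which $w$ is a non-empty product of at most $k$ short blocks.
Finally, let $S$ be the permutation matrix with $S_{i,i+1}=1$ for all $i\in\Z_m$.

\begin{lemma}
\label{lm-blocks}
The following properties hold.
\begin{enumerate}
\item For all blocks $w,w'$, one has $N(ww')=N(w)N(w')$ and $N(wz)=N(w)S$.
In particular, $\cN S=\cN$, $\cN_kS=\cN_k$ and $\cN_k\cN_l\subseteq\cN_{k+l}$.
\item There are $\lambda,\rho\in X^*$ such that $\lambda y\rho$ is a block for every word $y$, and $\lambda\rho$ is a short block.
The semigroup $\cN$ is transitive.
\item If $\alpha,\beta$ are rational vectors and $\alpha Y\beta\neq0$ for some $Y\in\cN$, then this holds for some $Y\in\cN_1$.
\item The sum of the entries of any matrix of $\cN$ is at most $m$.
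\end{enumerate}
\end{lemma}

\begin{proof}
1. The word $w$ ends with some $cz^j$ and $w'$ begins with $g$.
By $(*)$, every path labelled $ww'$ is in some state $q_k$ at time $|w|$.
This gives the first equality.
A path labelled $wz$ and ending at $q_k$ can be extended by $g$ along the petal $x$.
By $(*)$, it is in state $q_{k-1}$ at time $|w|$.
This gives the second equality.
The remaining assertions follow, as $S^m=I$.

2. Starting from $1$, read $g$ along the petal $x$ and return to $1$ with fewer than $n$ letters; let $\lambda$ be the label of this path.
Next, go from $1$ to the origin of a path labelled $\xi$ with fewer than $n$ letters, and read $c$ along that path.
By $(*)$ one arrives at some $q_k$, from which $1$ is reached by a word $z^j$ with $j<m$.
Let $\rho$ be the label of this second closed path.
The words $\lambda,\rho$ have the required properties.
Starting the same construction from $q_i$ yields a block $w$ with $N(w)_{i0}=1$, and transitivity follows from 1.

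3. By 1, we may write $Y=N(gucz^j)$ with $j<m$.
Apply Lemma \ref{lm-detect} to the function $u\mapsto\alpha N(gucz^j)\beta$.

4. We argue as in \cite{CC}.
Let $Y\in\cN$ have the largest sum of entries, say $\mu$.
All the entries of $\sum_{j\in\Z_m}S^j$ equal $1$, so that the sum of the entries of $\sum_{j\in\Z_m}YS^jY$ is $\mu^2$.
Each of the $m$ terms belongs to $\cN$.
Hence $\mu^2\leq m\mu$.
\end{proof}

We set $W_0=N(\lambda\rho)$, so that $W_0\in\cN_1$ and $(W_0)_{00}=1$.
We denote by $I_0$ the matrix whose only non-zero entry is $(I_0)_{00}=1$.

\begin{lemma}
\label{lm-finish}
If $Y\in\cN_k$ and $Z\in\cN_l$ satisfy $YZ=YI_0Z\neq0$, then $X$ has a synchronizing pair of length at most $6n(k+l+2)$.
\end{lemma}

\begin{proof}
Choose $p,r$ with $Y_{p0}=Z_{0r}=1$.
Let $w_0,w_1,w_2,w_3$ be products of at most $1,k,l,1$ short blocks, with matrices $W_0S^p$, $Y$, $ZS^{-r}$, $W_0$, respectively.
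Then $N(w_0w_1)_{00}=N(w_2w_3)_{00}=1$, that is, $w_0w_1,w_2w_3\in X^*$.
By $(*)$, a path labelled $w_0w_1w_2w_3$ is in states $q_i,q_j,q_{i'}$ at the three junctions, and then $Y_{ij}=Z_{j,i'+r}=1$.
Since $Y(I-I_0)Z=0$, we have $j=0$.
By Lemma \ref{lm-pair}, the pair $(w_0w_1,w_2w_3)$ is synchronizing.
\end{proof}

\subsection{Proof of Proposition \ref{cubic}}
We state the main step for certain subgroups $H$ of $\Z_m$.
Proposition \ref{cubic} needs only the case $H=\Z_m$; proper subgroups will serve for codes with finite deciphering delay.

Let $\chi$ be the characteristic row vector of a subgroup $H$.
We call $H$ {\em admissible} if, for every $Y\in\cN$, the support of $\chi Y$ is either contained in $H$ or disjoint from $H$.
For $Y,Z\in\cN$, we set
\[
  \gamma(Y,Z)=\chi YI_0Z\chi\tr,\qquad \tau(Y,Z)=\chi YZ\chi\tr.
\]
Thus $\tau$ counts the paths with both ends indexed by $H$, and $\gamma$ counts those of them which are in state $1$ at the junction of the two blocks.

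\begin{lemma}
\label{lm-step}
Let $X$ be synchronizing and $H$ admissible.
If $Y,Z\in\cN_k$ and $0<\gamma(Y,Z)<\tau(Y,Z)$, then there are $Y',Z'\in\cN_{k+1}$ with $\tau(Y',Z')>0$ and
\[
  \frac{\gamma(Y',Z')}{\tau(Y',Z')}>\frac{\gamma(Y,Z)}{\tau(Y,Z)}.
\]
\end{lemma}

Let us first deduce Proposition \ref{cubic}.
Take $H=\Z_m$, start with $Y=Z=W_0$, and apply Lemma \ref{lm-step} as long as possible.
By Lemma \ref{lm-blocks}(4), the successive ratios are fractions in $(0,1]$ with denominator at most $m$.
There are at most $\nu=1+m(m-1)/2$ such fractions.
We thus reach $Y,Z\in\cN_\nu$ with $\gamma(Y,Z)=\tau(Y,Z)>0$, which means that $YZ=YI_0Z\neq0$.
Lemma \ref{lm-finish} gives a synchronizing pair of length at most
\[
  6n(2\nu+2)=6n(m^2-m+4).
\]

\begin{proof}[Proof of Lemma \ref{lm-step}]
Write $\gamma=\gamma(Y,Z)$ and $\tau=\tau(Y,Z)$, and set
\[
  \Delta=\tau\,YI_0Z-\gamma\,YZ,
\]
so that $\chi\Delta\chi\tr=0$.
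Since $\gamma>0$, there are $p,r\in H$ with $(YI_0Z)_{pr}=1$.
As $YI_0Z\leq YZ$ entrywise and $H$ is admissible, the support of $\chi\Delta$ is contained in $H$.

We first find a context, possibly long, in which the ratio changes.
Let $(u,v)$ be a synchronizing pair and $W=N(\lambda uv\rho)$.
Then $W_{00}=1$ and, by Lemma \ref{lm-pair}, $W_{ij}=W_{i0}W_{0j}$ for all $i,j$.
Consequently, there is $\kappa>0$ such that
\[
  \chi WTW\chi\tr=\kappa\,(WTW)_{00}
\]
for every matrix $T$.
Since $\cN$ consists of zero-one matrices, we have
\[
  1\leq(WS^pYI_0ZS^{-r}W)_{00}\leq(WS^pYZS^{-r}W)_{00}\leq1.
\]
Let $I_H$ be the diagonal matrix with diagonal $\chi$.
Admissibility gives $\chi WS^pI_H=\chi WS^p$, and therefore
\[
  \chi\,(WS^p)\,I_H\Delta S^{-r}\,W\,\chi\tr=\kappa(\tau-\gamma)\neq0.
\]

Next we shorten the context.
Applying Lemma \ref{lm-blocks}(3) to the factor $WS^p$, and then to the last factor $W$, we find $U,V\in\cN_1$ with
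\[
  \chi UI_H\Delta S^{-r}V\chi\tr\neq0.
\]
In particular, the support of $\chi U$ meets $H$.
It is thus contained in $H$, and the factor $I_H$ may be erased.
Hence the numbers
\[
  f(i,j)=\chi US^i\Delta S^jV\chi\tr,\qquad i,j\in H,
\]
are not all zero.

Finally we average.
If a row vector $y$ is supported in $H$, then $y\sum_{h\in H}S^h=(y\chi\tr)\chi$.
Using this for $y=\chi U$ and for $y=\chi\Delta$, we obtain
\[
  \sum_{i,j\in H}f(i,j)=(\chi U\chi\tr)(\chi\Delta\chi\tr)(\chi V\chi\tr)=0.
\]
Therefore $f(i,j)>0$ for some $i,j\in H$.
The matrices $Y'=US^iY$ and $Z'=ZS^jV$ belong to $\cN_{k+1}$, and
\[
  \tau\,\gamma(Y',Z')-\gamma\,\tau(Y',Z')=f(i,j)>0.
\]
This implies $\tau(Y',Z')\geq\gamma(Y',Z')>0$, as well as the required inequality.
\end{proof}

\subsection{Codes with finite deciphering delay}
The number of steps above is quadratic in $m$ because the denominator $\tau$ varies.
When the delay is finite, a suitable choice of $H$ keeps it constant.
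The cosets of $H$ correspond to the inseparability classes used for partial automata in \cite{BFRS}.

\begin{proposition}
\label{quadratic}
A synchronizing finite code with finite deciphering delay, of size $n$ and exponent $m$, has a synchronizing pair of length at most $6n(m+4)$.
Consequently, for $n\geq2$,
\[
  2(n-1)^2-1\leq C_\cP(n)\leq C_\cD(n)\leq6n^2+24n.
\]
\end{proposition}

\begin{proof}
Consider two paths with the same label, from $q_i$ to $q_k$ and to $q_{k'}$.
Extending them on both sides along the petal $x$, we get two infinite paths from $1$ with the same label.
They coincide, since the delay is finite.
Thus each $Y\in\cN$ is the matrix of a partial map $i\mapsto iY$ of $\Z_m$.

Let $H$ be the group of the translations which preserve the domains of all these maps.
Suppose that $i-i'\in H$ and that $Y\in\cN$ is defined at $i$, hence also at $i'$.
For all $j\in\Z_m$ and $Z\in\cN$, the map $YS^jZ$ is defined at both of $i,i'$ or at neither.
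In other words, the domain of $Z$ contains $iY+j$ if and only if it contains $i'Y+j$.
Hence $iY-i'Y\in H$.
We conclude that, on each coset of $H$, the map $Y$ is either nowhere defined, or everywhere defined with image in a single coset.

In particular, $H$ is admissible, and the only non-zero value of $\tau$ is $h=\card(H)$.
Starting from $Y=Z=W_0$, Lemma \ref{lm-step} gives $Y,Z\in\cN_h$ with $\gamma(Y,Z)=h$.
This $Y$ maps all the elements of $H$ to $0$.

We now construct a non-zero $V\in\cN_{m/h}$ with image contained in $H$.
Start with $V=W_0$.
If the image of $V$ contains $i,i'$ with $i-i'\notin H$, there are $U\in\cN$ and $j\in\Z_m$ such that $U$ is defined at exactly one of $i+j$ and $i'+j$.
This says that two given rows of $U$ have different sums, so that by Lemma \ref{lm-blocks}(3) we may take $U\in\cN_1$.
The image of $VS^jU$ is non-empty and meets fewer cosets than that of $V$.
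After at most $m/h-1$ such steps the image lies in one coset, and a power of $S$ moves it into $H$.

The map $VY$ has image $\{0\}$, and it belongs to $\cN_{m+1}$ because $m/h+h\leq m+1$.
Lemma \ref{lm-finish}, applied to $VY$ and $W_0$, gives the bound $6n(m+4)$.

As for the lower bound, the shortest reset word of the decoder of the complete prefix code $\{a^{n-1}\}\cup(\{a,b\}^n\setminus a^{n-1}\{a,b\})$ has length $2(n-1)^2-1$ \cite[Theorem 1.3]{Chadha}, and any synchronizing pair $(u,v)$ of this code gives a reset word $uv$.
\end{proof}

\section{Powers and total length}
\label{further}
In this section we show that a finite code can synchronize slowly only if it contains a proper power and has a large total length.
We begin with an immediate consequence of Lemma \ref{lm-lex}, which assumes neither that $X$ is a code nor that it is synchronizing.

\begin{proposition}
\label{primitive}
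Every finite set of primitive words, of size $n$, has a synchronizing pair of length less than $5n$.
\end{proposition}

\begin{proof}
The only power of $z$ in $X$ is $z$ itself.
By Lemma \ref{lm-lex}, every path labelled $cg$ is in state $1$ at time $|c|$.
Such a path exists, so that $u=sc\in X^*$ for some word $s$ with $|s|<n$.
Let $v$ be the shortest power of $z$ having $g$ as a prefix.
By Lemma \ref{lm-pair}, the pair $(u,v)$ is synchronizing, and $|u|<2n$, $|v|<3n$.
\end{proof}

For codes, the link between powers and synchronization takes an arithmetic form.

\begin{proposition}
\label{degree}
The degree $\delta$ of a finite code divides its exponent, for every order on the alphabet.
In particular, the code contains a $\delta$-th power.
\end{proposition}

\begin{proof}
We first check that $\delta$ is the least non-zero rank in $\cN$.
If $N(w)\neq0$, then $M(cz^jwg)\neq0$ for a suitable $j$.
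By $(*)$, the latter matrix factors through $N(w)$, so that $N(w)$ has rank at least $\delta$.
Conversely, there is $y\in X^*$ such that $M(y)$ has rank $\delta$, and $N(\lambda y\rho)$ is non-zero and has rank at most $\delta$.

Apply Lemma \ref{lm-rank} to $\cN$.
Since $ES^jE\in\cN$, each matrix $RS^jC$ is zero or a permutation matrix of order $\delta$.
Let $J\subseteq\Z_m$ be the set of the $j$ for which it is not zero; note that $0\in J$.
For a complex $m$-th root of unity $\zeta$, set
\[
  \Phi(\zeta)=R\Big(\sum_{j\in\Z_m}\zeta^jS^j\Big)C,\qquad
  \varphi(\zeta)=\sum_{j\in J}\zeta^j.
\]
The matrix in parentheses has entries $\zeta^{k-i}$, and so $\Phi(\zeta)$ has rank at most $1$.
All its row sums and column sums equal $\varphi(\zeta)$.
If $\varphi(\zeta)\neq0$, it follows that all its rows are equal and all its columns are equal, so that every entry is $\varphi(\zeta)/\delta$.
The entries belong to $\Z[\zeta]$.
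Thus $\varphi(\zeta)/\delta$ is an algebraic integer for every $\zeta$.
Since $\sum_\zeta\varphi(\zeta)=m$, the rational number $m/\delta$ is an algebraic integer, hence an integer.
\end{proof}

We turn to the total length $\sigma=\sum_{y\in X}|y|$.
As in the work on prefix codes \cite{BFRS,BS}, the plan is to find a word of logarithmic rank and to work in the automaton it induces.

\begin{proposition}
\label{log}
A synchronizing finite code of size $n$ and total length $\sigma$ has a synchronizing pair of length at most $20\,n\log_2^5(\sigma+1)$.
\end{proposition}

\begin{proof}
If $X$ has only one word, this word must be primitive, and Proposition \ref{primitive} applies.
Otherwise, let $p$ be the longest common prefix of the words of $X^\omega$.
Two distinct words of a code do not commute, so that $|p|<2n$.
Let $P$ be the set of the words $sp$, where $s$ is a proper, possibly empty, suffix of a word of $X$.
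Then $\card(P)\leq\sigma$, and each word of $P$ has two distinct one-letter extensions which are labels of paths.

Let $k(y)$ be the number of words of $P$ having the prefix $y$.
We build a word $h$ of length $3n$ letter by letter, always choosing an extension which labels a path and minimizes $k$.
The number $k+1$ never increases, and it is at least halved after each prefix which belongs to $P$.
Thus $h$ has at most $\log_2(\sigma+1)$ prefixes in $P$.
If a path labelled $h$ first visits $1$ after the prefix $s$, then $sp$ is such a prefix.
Hence the number $r$ of times at which these first visits occur is at most $\log_2(\sigma+1)$.
Sorting the paths according to this time, we get
\[
  M(h)=FG,
\]
where $F$ and $G$ are zero-one matrices with $r$ columns and $r$ rows respectively, all of them non-zero.

Set $B(u)=GM(u)F$.
Since $B(u)B(v)=B(uhv)$ and $FB(u)G=M(huh)$, these matrices form a transitive semigroup of zero-one matrices.
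Let $\cS$ be the subsemigroup generated by the $B(u)$ with $|u|\leq2n-2$.
By Lemma \ref{lm-detect}, it is transitive too.
We claim that its least non-zero rank $\delta$ is $1$.

Let $E=CR$ be given by Lemma \ref{lm-rank} for $\cS$.
When $|u|\leq2n-2$, the row sums of $RB(u)C$ are equal to each other, and so are the column sums.
By Lemma \ref{lm-detect}, these equalities hold for every $u$.
Since $X$ is synchronizing and the flower automaton is strongly connected, we can choose $u$ so that $T=RB(u)C$ has rank $1$.
Then all the entries of $T$ equal $1$, and those of $T^2$ equal $\delta$.
But $T^2$ is a submatrix of the zero-one matrix $EB(u)EB(u)E$.
This proves the claim.

By Theorem \ref{th-ryz}, some product $B(u_1)\cdots B(u_l)$ with $l\leq r^5$ and $|u_i|\leq2n-2$ has rank $1$.
The word $w=hu_1h\cdots u_lh$ has length at most $3n+5nr^5$, and $M(w)=FB(u_1)\cdots B(u_l)G$ has rank $1$.
Lemma \ref{lm-pair} gives a synchronizing pair of length at most $10n+10nr^5\leq20nr^5$.
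\end{proof}

\section{Sets which are not codes}
\label{noncodes}
We now show that, for general finite sets, neither of the two parameters is bounded independently of the alphabet.
We take almost all the words of two lengths and omit a chain of overlapping ones, a device used for the Frobenius problem by Kao, Shallit and Xu \cite{KSX}.

Let $L\geq7$ be odd and let $B$ be an alphabet containing distinct letters $c_1,\ldots,c_L$.
We set
\[
  Y=\big(B^2\setminus\{c_2c_3,\ c_{L-2}c_{L-1}\}\big)\cup
    \big(B^3\setminus\{c_ic_{i+1}c_{i+2}\mid1\leq i\leq L-2\}\big).
\]

\begin{lemma}
\label{lm-chain}
The word $c_1\cdots c_L$ is incompletable in $Y$, and every incompletable word of $Y$ has the factor $c_2\cdots c_{L-1}$.
\end{lemma}

\begin{proof}
Any factorization over $Y$ has a boundary in the middle of each occurrence of $c_1c_2c_3c_4$ and of $c_{L-3}c_{L-2}c_{L-1}c_L$.
The word $c_3\cdots c_{L-2}$ has odd length and has no factor of length $3$ in $Y$, so that it is not in $Y^*$.
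This proves the first assertion.

Let $w$ be a word avoiding $c_2\cdots c_{L-1}$.
Cut $w$ in the middle of each occurrence of $c_2c_3$ and of $c_{L-2}c_{L-1}$.
All the factors of length $2$ of the resulting pieces are in $Y$, and so the pieces of even length are in $Y^*$.
The outer pieces can be given even length by repeating, if necessary, the first or the last letter of $w$.

An inner piece begins with $c_3$ or $c_{L-1}$ and ends with $c_2$ or $c_{L-2}$.
If it were of the form $c_ic_{i+1}\cdots c_j$ with $i\leq j$, it would be $c_3\cdots c_{L-2}$, contrary to the assumption on $w$.
Hence it has a factor of length $2$ which is not of the form $c_ic_{i+1}$.
If the piece has odd length, this factor lies in a factor of length $3$ preceded and followed, in the piece, by an even number of letters.
The latter factor is in $Y$, so that the piece is in $Y^*$.
Thus $w$ is completable.
\end{proof}

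\begin{proposition}
\label{unbounded}
For all $d\geq8$,
\[
  R_\cF(3,d)\geq d-3,\qquad C_\cF(6,d)\geq2d-10.
\]
Moreover, $R_\cF(2)\leq5$.
Hence $R_\cF(n)$ is finite if and only if $n\leq2$.
\end{proposition}

\begin{proof}
The first inequality follows from Lemma \ref{lm-chain}, with $L\in\{d-1,d\}$.

For the second one, let $L\in\{d-2,d-1\}$ be odd, and let $A$ be a $d$-letter alphabet containing distinct letters $a_0,\ldots,a_L$.
Let $\psi:B^*\to A^*$ be a morphism which maps $B$ bijectively onto $A^2$, with $\psi(c_i)=a_ia_i$.
The set $X=\psi(Y)$ has size $6$.

Define $y_0$ by $\psi(y_0)=a_0\psi(c_1\cdots c_L)a_0$.
It has even length $L+1$ and contains none of the $c_i$, so that $y_0\in Y^*$.
Thus $u=\psi(y_0c_1c_2)$ and $v=\psi(c_3c_4)$ belong to $X^*$.
Suppose that $ruvs=\psi(y)$ with $y\in Y^*$.
If $|r|$ were odd, $y$ would contain the incompletable word $c_1\cdots c_L$.
Hence $|r|$ is even, and any factorization of $y$ has a boundary in the middle of the displayed occurrence of $c_1c_2c_3c_4$.
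This gives $ru,vs\in X^*$, and so $X$ is synchronizing.

Now let $(u,v)$ be any synchronizing pair of $X$, and write $a_0uva_0=\psi(y)$.
If $y$ were completable in $Y$, we would have $ruvs\in X^*$ with $|r|$ odd, whereas $ru\notin X^*$ because its length is odd.
By Lemma \ref{lm-chain}, $|y|\geq L-2$, and therefore $|uv|\geq2L-6\geq2d-10$.

Finally, let $X$ be an incomplete set of size at most $2$.
There are letters $a,b$ with $a\notin X$ and $ba\notin X$.
Otherwise, every word could be factorized from right to left, after adding at most one letter on its left.
Symmetrically, there are letters $a',b'$ with $a'\notin X$ and $a'b'\notin X$.
The word $baaa'b'$ is incompletable: a factorization would have boundaries on both sides of $aaa'$, a word of odd length none of whose letters is in $X$.
\end{proof}

\section{Conclusions}
\label{concl}
We have shown that unique decipherability alone bounds the length of a shortest synchronizing pair by a polynomial in the size of the code.
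Together with the result of \cite{CC}, this shows that both parameters introduced in \cite{CD} are polynomial for finite codes, while both are infinite for general finite sets.
The following questions are left open.

\begin{enumerate}
\item Is $C_\cC(n)=O(n^2)$?
Our bounds are $\Omega(n^2)$ and $O(n^3)$.
It would suffice to show that the steps of Lemma \ref{lm-step} can be chosen so that $O(m)$ of them are enough.
\item Does every synchronizing finite code have a synchronizing pair of length $O(n\log(\sigma+1))$?
\item Let $\cL$ be the class of complete finite sets.
Is $C_\cL(n)$ finite for all $n$?
The sets of Section \ref{noncodes} are incomplete.
\item Determine the exact value of $C_\cP(n)$.
Is it attained by a complete code?
\end{enumerate}

\end{document}
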